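\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Herm}{\mathbb H_k}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title[P\'olya frequency orders of the reciprocal $\Xi$ densities]
{On the P\'olya frequency orders of the reciprocal $\Xi$ densities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Theta$ and $\Lambda$ be the inverse Laplace transforms of
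$1/\xi(\tfrac12+\sqrt s)$ and $1/\Xi$. Sra recently proved that both are
strictly log-concave and are P\'olya frequency (PF) functions of order
$1\,810\,540\,931\,075$. We give a short proof of this theorem, including its
description of the strictly positive minors. Each $k\times k$ minor of
$\Theta$ is an average of one function on Hermitian matrices, and a Gaussian
tail bound shows that this function is positive on the positive definite cone.
The same proof raises the order to $1.236\cdot10^{13}$. In general, the Riemann
hypothesis (RH) up to height $T$ gives an order asymptotic to the number of
zeros below $T$.
\end{abstract}
\keywords{Riemann Xi; P\'olya frequency; log-concavity; Wishart matrices; Harish-Chandra integral.}
\maketitle

\section{Introduction}\label{sec:intro}
Schoenberg's theory turns RH into the assertion that two explicit kernels have
nonnegative minors of every size. One may then ask how many sizes are secured
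by a finite verification of RH. The main theorem of \citet{sra2026} gives an
answer in the trillions. We prove that theorem again, by one argument that
handles every size, both kernels, and all the strictness assertions.

\vskip4pt
\noindent Our notation is
\[
 \xi(s)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\quad
 \Xi(z)=\xi(\tfrac12+iz),\quad c_0=\xi(\tfrac12)>0,\quad
 h(z)=\xi(\tfrac12+\sqrt z)/c_0 .
\]
The densities $\Theta$ and $\Lambda$ have Laplace transforms $1/(c_0h)$ and
$1/\Xi$. We define them by inverting these transforms on the imaginary axis:
\begin{equation}\label{eq:def}
 \Theta(x)=\frac1{2\pi c_0}\int_\R\frac{e^{itx}}{h(it)}\dd t,\qquad
 \Lambda(x)=\frac1{2\pi c_0}\int_\R\frac{e^{itx}}{h(t^2)}\dd t\qquad(x\in\R).
\end{equation}
Their positivity and support will come out of the proof. A function $f$ is
$\PF_m$ if $\det[f(x_j-y_l)]_{j,l=1}^k\ge0$ whenever $k\le m$,
$x_1<\dots<x_k$ and $y_1<\dots<y_k$. Let $\gamma_1\le\gamma_2\le\cdots$ be the
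positive ordinates of the zeta zeros, with multiplicity, and let $N(T)$ count
those at most $T$. We say that \emph{RH holds up to height $T$} if these
$N(T)$ zeros are on the critical line.

\vskip4pt
\noindent\textbf{\emph{We prove two results.}} The starred one contains Sra's
theorem; Section~\ref{sec:related} says which ideas are borrowed.
\begin{enumerate}
\item[(1)] If RH holds up to a height slightly above $\gamma_k$, then $\Theta$
and $\Lambda$ are $\PF_k$ (Theorem~\ref{thm:criterion}).
\item[(2)$^*$] Unconditionally, both are strictly log-concave and PF of order
$1.236\cdot10^{13}$ (Theorem~\ref{thm:main}).
\end{enumerate}
Besides standard facts about the zeta zeros, the proof needs classical matrix
integration formulas and Anderson's inequality. It uses no result of
\citet{sra2026}, and no computation beyond the published zero verification.

\subsection{PF orders from a verified height}

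\begin{theorem}[Height criterion]\label{thm:criterion}
Suppose that RH holds up to height $T\ge100$, and let the integer $k\ge1$ satisfy
\begin{equation}\label{eq:gap}
 \gamma_k+6\sqrt k\,\log T\le T .
\end{equation}
Then, for all real $x_1<\dots<x_k$ and $y_1<\dots<y_k$,
\begin{equation}\label{eq:minors}
 \det[\Theta(x_j-y_l)]_{j,l=1}^k\ge0,\qquad
 \det[\Lambda(x_j-y_l)]_{j,l=1}^k>0,
\end{equation}
and the first inequality is strict exactly when $x_j>y_j$ for all $j$.
If $k=2$, then also $(\log\Theta)''<0$ on $(0,\infty)$ and
$(\log\Lambda)''<0$ on $\R$.
\end{theorem}
Condition \eqref{eq:gap} passes from $k$ to every smaller order, so both
functions are $\PF_k$. The case $k=1$ says that $\Lambda>0$, that $\Theta>0$ on
$(0,\infty)$, and that $\Theta=0$ on $(-\infty,0]$.

\subsection{Log-concavity and an explicit order}

\begin{theorem}[Unconditional form]\label{thm:main}
We have $(\log\Theta)''<0$ on $(0,\infty)$ and $(\log\Lambda)''<0$ on $\R$.
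For every $k\le k_0:=12\,360\,000\,000\,000$ and all increasing real
$k$-tuples $x$ and $y$, the inequalities \eqref{eq:minors} hold, and the first
is strict exactly when $x_j>y_j$ for all $j$.
\end{theorem}
With the smaller number $k_*=1\,810\,540\,931\,075$ in place of $k_0$, this is
\citet[Theorem~1.2]{sra2026}. Here, as there, log-concavity needs RH only up
to height $100$.

\section{Proof of Theorem~\ref{thm:criterion}: positivity on the matrix cone}\label{sec:proof}
We lift $\Theta$ to a function on $k\times k$ Hermitian matrices whose
averages are the minors. The lift is a convolution with one factor for each
zero. A zero on the critical line contributes a probability measure, and an
off-line pair contributes a signed measure. The main step is to show that the
negative part of such a measure is negligible at every point, once it has been
convolved with the first $k$ factors.

\subsection{Analytic inputs}
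The following facts are classical \citep{titchmarsh1986}. A zero
$\frac12+\delta+i\gamma$ with $\gamma>0$ has $|\delta|<\frac12$ and
$\gamma>14$, and the zeros are symmetric under $\delta\mapsto-\delta$. The
function $h$ is entire of order $\frac12$, with Hadamard product
\[
 h(z)=\prod_{\gamma>0}\Bigl(1+\frac z\lambda\Bigr),\qquad
 \lambda=(\gamma-i\delta)^2=a-ib,\qquad a>\gamma^2-\tfrac14,\quad |b|<\gamma .
\]
Write this product as $g_1g_2\cdots$, in order of increasing ordinate, where
$g_j(z)$ is $1+z/\gamma^2$ for a zero on the line and
$(1+z/\lambda)(1+z/\bar\lambda)$ for an off-line pair. Put
$h_n=g_1\cdots g_n$. Then
\begin{equation}\label{eq:factors}
 g_j(s)\ge1\quad(s\ge0),\qquad |g_j(it)|\ge1\quad(t\in\R);
\end{equation}
for a pair, note that $|g_j(it)|^2=1+(2(a^2-b^2)t^2+t^4)/|\lambda|^4$.
As there are infinitely many factors, $1/h(it)$ and $1/h(t^2)$ decay faster
than every power of $t$. So \eqref{eq:def} defines smooth real functions.

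Let $M(t)=\frac t{2\pi}\log\frac t{2\pi e}$. \citet[Theorem~19]{rosser1941}
proved that $|N(t)-M(t)-\frac78|$ is less than
$0.137\log t+0.443\log\log t+1.588$ for $t\ge2$. We need only the consequences
\begin{equation}\label{eq:count}
 |N(t)-M(t)|\le2\log t\quad(t\ge100),\qquad
 \sum_{\gamma>100}\gamma^{-3}\le3\int_{100}^\infty\frac{N(t)}{t^4}\dd t\le0.03,
\end{equation}
where the last step uses $N(t)\le t^2$.

\subsection{Minors as unitary averages}
Let $\Herm$ be the Euclidean space of Hermitian $k\times k$ matrices, with
inner product $\tr(XY)$. We write $X\succ Y$ when $X-Y$ is positive definite,
and $X\succeq Y$ when it is positive semidefinite. Integrals over the unitary
group $\mathrm U(k)$ use Haar probability measure, and
$\Delta(x)=\prod_{j<l}(x_l-x_j)$.

Weyl's integration formula says that, in the coordinates $S=W\diag(s)W^*$,
Lebesgue measure on $\Herm$ is a positive multiple of
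$\Delta(s)^2\dd s\dd W$. The formula of \citet{harishchandra1957} and
\citet{itzykson1980} says that, for $s,x\in\R^k$ with distinct coordinates,
\begin{equation}\label{eq:HC}
 \int_{\mathrm U(k)}e^{\pm i\tr(W\diag(s)W^*\diag(x))}\dd W
 =\frac{0!\,1!\cdots(k-1)!}{(\pm i)^{k(k-1)/2}}\,
  \frac{\det[e^{\pm is_mx_j}]_{m,j=1}^k}{\Delta(s)\Delta(x)} .
\end{equation}

Let $\phi$ be continuous on $\R$ and decay faster than every power. Put
\[
 f(x)=\frac1{2\pi}\int_\R e^{itx}\phi(t)\dd t,\qquad
 F(X)=\frac1{(2\pi)^{k^2}}\int_{\Herm}e^{i\tr(SX)}\det\phi(S)\dd S,
\]
where $\det\phi(S)$ is the product of $\phi$ over the eigenvalues of $S$.
By Weyl's formula the second integral converges absolutely, so $F$ is
continuous. We call $F$ the \emph{lift} of $f$. The next identity is known
\citep{forster2021}; we include its short proof.

\begin{lemma}[Minors from the lift]\label{lem:lift}
There is a constant $C_k>0$ such that, for increasing $k$-tuples $x$ and $y$,
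\begin{equation}\label{eq:lift}
 \det[f(x_j-y_l)]_{j,l=1}^k
 =C_k\,\Delta(x)\Delta(y)\int_{\mathrm U(k)}F\bigl(\diag(x)-U\diag(y)U^*\bigr)\dd U .
\end{equation}
For $k=2$ and $u\in\R$ we also have $f'(u)^2-f(u)f''(u)=C_2F(uI)$.
\end{lemma}
\begin{proof}
Insert the definition of $F$ and write $S=W\diag(s)W^*$. Apply \eqref{eq:HC}
with the minus sign to the integral over $U$; the result does not depend on
$W$. Then apply it with the plus sign to the integral over $W$. The powers of
$\pm i$ cancel each other, and the two denominators $\Delta(s)$ cancel the
Weyl density. So the integral in \eqref{eq:lift}, times $\Delta(x)\Delta(y)$,
is a positive constant times
\[
 \int_{\R^k}\det[e^{is_mx_j}]\,\det[e^{-is_my_l}]\prod_{m=1}^k\phi(s_m)\dd s
 =k!\,(2\pi)^k\det[f(x_j-y_l)].
\]
The equality is Andr\'eief's identity, obtained by expanding both
determinants. For the last claim take $x=(u,u+\varepsilon)$ and
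$y=(0,\varepsilon)$, divide by $\varepsilon^2$, and let
$\varepsilon\downarrow0$.
\end{proof}

\subsection{The measures attached to the zeros}
From now on we assume the hypotheses of Theorem~\ref{thm:criterion} and put
$Q=\gamma_k^2$. For $\real\lambda>0$, let $\nu_\lambda$ be the image under
$v\mapsto vv^*$ of the finite complex measure
$(\lambda/\pi)^ke^{-\lambda|v|^2}\dd v$ on $\C^k$. Set
$\mu_j=\nu_{\gamma^2}$ if $g_j$ is linear, and
$\mu_j=\nu_\lambda*\nu_{\bar\lambda}$ if $g_j$ is quadratic. These measures
live on the cone $\{Y\succeq0\}$. Diagonalizing $Z$ in the Gaussian integral
gives
\begin{equation}\label{eq:transform}
 \int e^{-\tr(ZY)}\mu_j(\mathrm dY)=\frac1{\det g_j(Z)}
 \qquad(Z\succeq0\ \text{ or }\ Z\in i\Herm).
\end{equation}

If $g_j$ is linear, $\mu_j$ is a probability measure, and we put
$\mu_j^+=\mu_j$ and $\mu_j^-=0$. If $g_j$ is quadratic, then $\mu_j$ is the
image under $(v,w)\mapsto vv^*+ww^*$ of
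\begin{equation}\label{eq:pair}
 |\lambda/\pi|^{2k}\,e^{-a(|v|^2+|w|^2)}\cos\bigl(b(|v|^2-|w|^2)\bigr)\dd v\dd w,
\end{equation}
since the sine term changes sign when $v$ and $w$ are exchanged. In this case
we define $\mu_j^+$ and $\mu_j^-$ by replacing the cosine with its positive
and its negative part. In both cases $\mu_j=\mu_j^+-\mu_j^-$ with
$\mu_j^\pm\ge0$.

Since $\gamma_k<T$, the first $k$ factors are linear. Hence
$\mu_1*\dots*\mu_k$ is the law of the Wishart matrix $VV^*$, where the complex
$k\times k$ matrix $V$ has density proportional to $e^{-\tr(VDV^*)}$ and
$D=\diag(\gamma_1^2,\dots,\gamma_k^2)$. In the polar coordinates
$V=X^{1/2}U$, Lebesgue measure is a constant multiple of $\dd X\dd U$.
Indeed, right unitary invariance gives the factor $\dd U$; the other factor is
proportional to $\dd X$ because both scale by $|\det G|^{2k}$ under the
transitive action $X\mapsto GXG^*$ of $\mathrm{GL}_k(\C)$. So
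$\mu_1*\dots*\mu_k$ has the bounded density
\begin{equation}\label{eq:wishart}
 p(X)=\kappa\int_{\mathrm U(k)}p_{UDU^*}(X)\dd U,\qquad
 p_A(X):=e^{-\tr(AX)}\,\mathbf 1_{\{X\succ0\}},
\end{equation}
with a constant $\kappa>0$. Each matrix $A=UDU^*$ satisfies $A\preceq QI$.

\subsection{One off-line pair}
The weight \eqref{eq:pair} is negative only where $|v|^2$ and $|w|^2$ are far
apart. This is unlikely for independent Gaussian vectors. The next lemma shows
that it remains unlikely under the constraint that convolution with $p_A$
imposes.

\begin{lemma}[A conditioned Gaussian pair]\label{lem:gauss}
Let $X\succ0$ and $B\succeq cI$ with $c>0$. Let $(v,w)$ have probability
density proportional to $e^{-v^*Bv-w^*Bw}$ on
$\Omega=\{(v,w)\in\C^k\times\C^k: vv^*+ww^*\prec X\}$. Then
\[
 \E\,e^{s(|v|^2-|w|^2)}\le(1-s^2/c^2)^{-k}\qquad(-c<s<c).
\]
\end{lemma}
\begin{proof}
Put $\theta=1-s^2/c^2$ and
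$J(s)=\int_\Omega e^{-v^*Bv-w^*Bw+s(|v|^2-|w|^2)}\dd v\dd w$. The unitary
substitution $(v,w)\mapsto(v+w,v-w)/\sqrt2$ preserves $vv^*+ww^*$. It
therefore preserves $\Omega$ and $v^*Bv+w^*Bw$, and it turns $|v|^2-|w|^2$
into $2\real v^*w$. Completing the square, we get
\[
 J(s)=\int_\Omega e^{-(v-sB^{-1}w)^*B(v-sB^{-1}w)}\,
       e^{-w^*(B-s^2B^{-1})w}\dd v\dd w .
\]
For fixed $w$, the section $\{v:vv^*\prec X-ww^*\}$ is empty or an ellipsoid
centered at the origin. By the inequality of \citet[Theorem~1]{anderson1955},
translating a centered Gaussian density cannot increase its integral over a
convex set symmetric about the origin. So deleting the shift $sB^{-1}w$ gives
an upper bound. Since also $B-s^2B^{-1}\succeq\theta B$,
\[
 J(s)\le\int_\Omega e^{-v^*Bv-\theta w^*Bw}\dd v\dd w
 =\theta^{-k}\int_{vv^*+\theta^{-1}ww^*\prec X}e^{-v^*Bv-w^*Bw}\dd v\dd w .
\]
The last domain lies in $\Omega$ because $\theta\le1$. Hence
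$J(s)\le\theta^{-k}J(0)$.
\end{proof}

\begin{lemma}[The negative part is pointwise small]\label{lem:pair}
If $g_j$ comes from an off-line pair of ordinate $\gamma$, then
$p*\mu_j^-\le\gamma^{-3}\,p*\mu_j^+$ everywhere on $\Herm$.
\end{lemma}
\begin{proof}
We have $\gamma>T$, and $(t-\gamma_k)/\log t$ increases for $t\ge T$. So
\eqref{eq:gap} gives $\gamma-\gamma_k\ge6\sqrt k\log\gamma$, and
\begin{equation}\label{eq:c}
 c:=a-Q>\gamma^2-\tfrac14-\gamma_k^2\ge\gamma(\gamma-\gamma_k)
 \ge6\sqrt k\,\gamma\log\gamma .
\end{equation}
By \eqref{eq:wishart}, it suffices to prove the lemma with $p_A$ in place of
$p$, where $A\preceq QI$. Both sides vanish at $X$ unless $X\succ0$. For
$X\succ0$, put $B=aI-A\succeq cI$ and $R=|v|^2-|w|^2$. By \eqref{eq:pair},
\[
 (p_A*\mu_j^\pm)(X)=|\lambda/\pi|^{2k}e^{-\tr(AX)}
  \int_\Omega e^{-v^*Bv-w^*Bw}\,(\cos bR)_\pm\dd v\dd w .
\]
We must therefore show that $\E(\cos bR)_-\le\gamma^{-3}\,\E(\cos bR)_+$ under
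the law in Lemma~\ref{lem:gauss}. Apply that lemma with $s=\pm c/\sqrt{2k}$,
for which its bound is $(1-\frac1{2k})^{-k}\le2$. Markov's inequality and
\eqref{eq:c} give
\[
 \Pr\bigl(|R|>1/\gamma\bigr)\le4\exp\Bigl(-\frac c{\gamma\sqrt{2k}}\Bigr)
 \le4\gamma^{-4}.
\]
Outside this event $|bR|\le1$. Hence $\E(\cos bR)_-\le4\gamma^{-4}$, while
$\E(\cos bR)_+\ge(1-4\gamma^{-4})\cos1\ge\frac12$. The ratio is at most
$8\gamma^{-4}\le\gamma^{-3}$.
\end{proof}

\subsection{The full product}
Let $P$ be the lift of $c_0\Theta$, which corresponds to $\phi(t)=1/h(it)$.

\begin{prop}[Positivity of the lift]\label{prop:P}
We have $P(X)>0$ if $X\succ0$, and $P(X)=0$ otherwise. Moreover,
\begin{equation}\label{eq:laplace}
 \int_{Y\succ0}e^{-\tr(ZY)}P(Y)\dd Y=\frac1{\det h(Z)}\qquad(Z\succ0).
\end{equation}
\end{prop}
\begin{proof}
For $n\ge2k$ put
\[
 P_n=p*\mu_{k+1}*\dots*\mu_n,\qquad \sigma_n=\mu_{k+1}^+*\dots*\mu_n^+ .
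\]
By \eqref{eq:transform}, $P_n$ has Fourier transform $1/\det h_n(iS)$. By
\eqref{eq:factors}, this is dominated by $1/|\det h_{2k}(iS)|$, which is
integrable because $\Delta(s)^2$ has degree $2k-2$ in each variable. So $P_n$
agrees almost everywhere with a continuous function, and these continuous
functions converge uniformly to $P$. Each $P_n$ vanishes outside the closed
cone. Thus $P$ vanishes there and, by continuity, on the boundary of the cone.
For $Z\succ0$ the function $e^{-\tr(ZY)}$ is integrable on the cone, so
\eqref{eq:laplace} follows from \eqref{eq:transform} in the limit.

It remains to bound $P_n$ from below, uniformly in $n$. Put
$\varepsilon_j=\gamma^{-3}$ for an off-line pair and $\varepsilon_j=0$
otherwise. By \eqref{eq:count},
$\prod_j(1+\varepsilon_j)\le e^{0.03}<\frac32$. Substitute
$\mu_j=\mu_j^+-\mu_j^-$ in $P_n$ and expand. Consider the term that uses
$\mu_j^-$ exactly for $j$ in a set $E$. Convolution is commutative, and
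convolution with a positive measure preserves inequalities. Applying
Lemma~\ref{lem:pair} once for each $j\in E$ therefore bounds the absolute
value of this term by $\bigl(\prod_{j\in E}\varepsilon_j\bigr)\,p*\sigma_n$.
Summing over nonempty $E$ gives
\begin{equation}\label{eq:half}
 P_n\ge\Bigl(2-\prod_j(1+\varepsilon_j)\Bigr)\,p*\sigma_n\ge\tfrac12\,p*\sigma_n .
\end{equation}

We check that $\sigma_n$ keeps some mass near the origin. Since
$\int P_n=\int p=1$, integrating \eqref{eq:half} shows that $\sigma_n$ has
mass at most $2$. Since $\mu_j^+\ge\mu_j$, \eqref{eq:transform} and
\eqref{eq:factors} give $\int e^{-s\tr Y}\sigma_n(\mathrm dY)\ge h(s)^{-k}$
for $s>0$. Hence, for each $\eta>0$,
\[
 \sigma_n\{Y:\tr Y\le\eta\}\ge h(s)^{-k}-2e^{-s\eta}.
\]
As $h$ has order $\frac12$, we can fix $s$ so large that the right side is a
positive number $m_\eta$, independent of $n$. If $X\succ\eta I$, $Y\succeq0$
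and $\tr Y\le\eta$, then $X-Y\succ0$, and \eqref{eq:wishart} gives
$p(X-Y)\ge\kappa e^{-Q\tr X}$. By \eqref{eq:half},
\[
 P_n(X)\ge\tfrac12\kappa\,m_\eta\,e^{-Q\tr X}\qquad(X\succ\eta I).
\]
This continuous lower bound on an open set passes to $P$, and $\eta>0$ is
arbitrary.
\end{proof}

\subsection{Return to $\Theta$ and $\Lambda$}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:lift} and Proposition~\ref{prop:P}, the minor of $\Theta$ in
\eqref{eq:minors} is nonnegative. Since $P$ is continuous, the minor is
positive exactly when $\diag(x)\succ U\diag(y)U^*$ for some unitary $U$. If
$x_j>y_j$ for all $j$, then $U=I$ works. Conversely, the existence of such a
$U$ forces $x_j>y_j$ for all $j$, by the min--max principle for eigenvalues.

Let $L$ be the lift of $c_0\Lambda$, the inverse Fourier transform of
$1/\det h(S^2)$. Almost every $S$ is invertible, so we may take $Z=S^2$ in
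\eqref{eq:laplace}. Since $P\ge0$ and $1/\det h(S^2)$ is integrable, Fubini's
theorem gives
\begin{equation}\label{eq:mixture}
 L(X)=\int_{Y\succ0}P(Y)
 \Bigl(\frac1{(2\pi)^{k^2}}\int_{\Herm}e^{i\tr(SX)-\tr(YS^2)}\dd S\Bigr)\dd Y .
\end{equation}
For $Y\succ0$, the quadratic form $S\mapsto\tr(YS^2)$ is positive definite on
$\Herm$. The inner expression is thus a nondegenerate Gaussian density in $X$.
Hence $L>0$ everywhere, and Lemma~\ref{lem:lift} shows that the minor of
$\Lambda$ is positive.

Finally let $k=2$. By the last assertion of Lemma~\ref{lem:lift},
$(\Theta')^2-\Theta\Theta''>0$ on $(0,\infty)$ and
$(\Lambda')^2-\Lambda\Lambda''>0$ on $\R$. The two functions are positive on
these domains by the case $k=1$. This proves the curvature assertions.
\end{proof}
For $k=1$, \eqref{eq:laplace} says that $\Theta$ has Laplace transform
$1/(c_0h)$, and \eqref{eq:mixture} says that $\Lambda$ is a Gaussian mixture
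of $\Theta$. In particular both are integrable, so their existence as
densities has also been proved.

\section{Proof of Theorem~\ref{thm:main}: the two verified heights}\label{sec:numbers}
\citet[Theorem~1]{platt2021} proved that RH holds up to height
$T_0=3\,000\,175\,332\,800$, which covers the lowest
$12\,363\,153\,437\,138$ zeros. We check \eqref{eq:gap} at the heights $100$
and $T_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For log-concavity take $k=2$ and $T=100$. Since $\gamma_2=21.02\ldots$ and
$6\sqrt2\log100<40$, condition \eqref{eq:gap} holds.

Next take $k=k_0$ and $T=T_0$. From $\sqrt{k_0}<3.52\cdot10^6$ and
$\log T_0<28.8$ we get $6\sqrt{k_0}\log T_0<6.1\cdot10^8$. Also
$M(T_0)>1.2363\cdot10^{13}$, and $M'(t)=\frac1{2\pi}\log\frac t{2\pi}<4.3$ for
$t\le T_0$. By \eqref{eq:count},
\[
 N(T_0-6.1\cdot10^8)>1.2363\cdot10^{13}-4.3\cdot6.1\cdot10^8-58>k_0 .
\]
So $\gamma_{k_0}\le T_0-6.1\cdot10^8$, and \eqref{eq:gap} holds for $k_0$ and
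every smaller order.
\end{proof}

The criterion is close to optimal. If RH holds up to a large height $T$, then
$k=N(T-6\sqrt{N(T)}\log T)$ satisfies \eqref{eq:gap}. By \eqref{eq:count},
both densities are then PF of order
\[
 N(T)-O\bigl(T^{1/2}(\log T)^{5/2}\bigr).
\]
In the other direction, \citet[Corollary~C.12]{sra2026} shows that if either
density is $\PF_k$ and $N(T)\le k+1$, then RH holds up to height $T$. Our
$k_0$ exceeds $99.97\%$ of the number of verified zeros, so it cannot be raised
by $0.03\%$ without proving RH beyond $T_0$.

\section{Related work}\label{sec:related}
\subsection{The reciprocal densities}
By the theorem of \citet{schoenberg1951}, RH is equivalent to either density
being PF of every order; see \citet{roynette2005} and \citet{grochenig2020}.
The unconditional existence of the underlying probability law is due to Polson
and, independently, to Sra; the history is in \citet[Section~4.1]{sra2026}.
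Sra's paper also treats self-decomposability and the Laguerre inequalities,
which we do not revisit. \citet{katkova2007} studied finite-order positivity
for a different object, the sequence of Taylor coefficients of $h$.

\subsection{The earlier proof}
The only previous proof we know is that of \citet{sra2026}. It obtains
log-concavity from Yamazato's theorems on self-decomposable laws. For the
higher orders it estimates Hankel matrices of derivatives in a moving
polynomial basis, using a Grassmannian integral and a monotone coupling of
tilted interlacing arrays. Wronskian and composition arguments then give the
minors and their strictness. That method needs about $(4+2\sqrt2)k$ verified
zeros for order $k$. In the present proof, Lemma~\ref{lem:lift} accounts for
all minors, their strictness and the curvature, and Lemma~\ref{lem:gauss}
replaces the Hankel estimates.

We have kept three ideas from that paper. The first is to let finitely many
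verified factors, with rates at most $Q$, absorb a signed remainder. The second
is that a high zero can contribute negatively only where its weight is already
very small; Sra uses this for the L\'evy density and traces it to Polson. The
third is the matrix Gaussian mixture \eqref{eq:mixture}, which is the mechanism
of \citet[Theorem~C.10]{sra2026}. There a positive matrix law is deduced from
the PF property of $\Theta$, after that property has been proved by other
means. The new step here is to prove positivity of the matrix density first
and directly, in Lemmas~\ref{lem:gauss} and~\ref{lem:pair} and
Proposition~\ref{prop:P}.

\subsection{Total positivity and Hermitian matrices}
\citet{gross1989} used the integral \eqref{eq:HC} to study total positivity.
The correspondence between PF functions of infinite order and ergodic
unitarily invariant measures, in which an exponential factor corresponds to a
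rank-one Wishart matrix, is due to \citet{pickrell1991} and
\citet{olshanski1996}. \citet{belton2022} discuss it for finite convolutions
of exponential densities. The finite-order correspondence and the group
integral in Lemma~\ref{lem:lift} come from \citet{forster2021}. The Jacobian
behind \eqref{eq:wishart} is that of the complex Wishart law
\citep{goodman1963}.

\section*{AI usage}
This paper was written by an AI system, Anthropic's Claude. It has not been
refereed or checked by a proof assistant.

\end{document}
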